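\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{crl}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title[Two-orbit convex polytopes and tilings: a short proof]
{A short proof of the classification of two-orbit convex polytopes and tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Matteo determined the convex polytopes, and the face-to-face tilings of
Euclidean space by convex polytopes, whose symmetry groups have two orbits on
flags. We give a short self-contained proof of both classifications, by
following one length and $d-1$ angles from flag to flag. Beyond basic
properties of faces, the proof needs only Euler's formula and one identity for
right spherical triangles. It uses no earlier classification of polytopes,
tilings or groups.
\end{abstract}
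\maketitle

\section{Introduction}

In this note we reprove Matteo's classification \cite{M1} of two-orbit convex
polytopes and tilings. We begin with the terms involved.

A \emph{$d$-polytope} is a convex polytope of dimension $d$, regarded as a
subset of $\E^d$. A \emph{tiling} is a locally finite face-to-face tiling of
$\E^d$ by $d$-polytopes. The \emph{rank} $r$ is $d$ for a polytope and $d+1$
for a tiling, and the faces of dimension $r-1$ are the \emph{facets}.
A \emph{flag} is a chain of faces $F_0\subset F_1\subset\dots\subset F_d$ with
$\dim F_i=i$. Thus $F_d$ is the polytope itself, or a tile. The \emph{symmetry
group} $G(K)$ of a polytope or tiling $K$ consists of the isometries preserving
$K$. We call $K$ \emph{regular} if $G(K)$ has one orbit on flags, and
\emph{two-orbit} if it has exactly two.

The proof in \cite{M1} rests on several substantial results. For polytopes,
these are McMullen's theorem that a polytope transitive on the faces of each
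dimension is regular \cite{McM}, and Gosset's list of semiregular polytopes
\cite{Gos}, proved complete by Blind and Blind \cite{BB}. For tilings, it also
uses the tables of isohedral, isogonal and isotoxal plane tilings \cite{GS} and
the list of $28$ uniform tilings of space \cite{Gr2}. Matteo's sequel \cite{M2},
on combinatorial automorphisms, offers another way to exclude high dimensions:
it identifies the automorphism group with a Coxeter group and consults the list
of finite Coxeter groups. (These descriptions refer to the arXiv versions. We
have not seen the related thesis \cite{M3}.) G\"oring and Winter \cite{GW}
determine all edge-transitive polytopes that are not vertex-transitive, and
Hubard and Schulte \cite{HS} develop the theory of abstract two-orbit
polytopes. None of these results is needed below.

\begin{thm}[Matteo]\label{thm:topes}
Two-orbit $d$-polytopes exist only for $d=2$ and $d=3$.
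The two-orbit polygons are the equiangular $2n$-gons whose sides alternate
between two different lengths, and the equilateral $2n$-gons whose angles
alternate between two different values. Both kinds occur for every $n\ge2$.
Up to similarity, the two-orbit $3$-polytopes are the cuboctahedron, the
icosidodecahedron, the rhombic dodecahedron and the rhombic triacontahedron.
\end{thm}

\begin{thm}[Matteo]\label{thm:tilings}
Two-orbit tilings of $\E^d$ exist only for $d=1,2,3$. Up to similarity, they
are:
\begin{itemize}
\item for $d=1$, the apeirogons whose edges alternate between two different
lengths;
\item for $d=2$, the trihexagonal tiling, the rhombille tiling, and the tilings
by translates of a non-square rectangle or of a non-square rhombus;
\item for $d=3$, the tetrahedral-octahedral honeycomb and the rhombic
dodecahedral honeycomb.
\end{itemize}
\end{thm}

Our proof attaches to each flag the length of $F_1$ and one dihedral angle of
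each of $F_2,\dots,F_d$. These numbers determine $K$, so one of them must
distinguish the two orbits. But each number depends on just two faces of the
flag. Together with Euler's formula, this leaves essentially two cases, and
both are settled by adding angles.

Several ingredients are borrowed. Sorting two-orbit polytopes by which
adjacencies change the orbit follows Hubard \cite{Hub}. The use of Euler's
formula in Claim~\ref{euler} is Matteo's \cite[Claim~5]{M1}, and
Claim~\ref{local} is a metric analogue of his observation about Schl\"afli
symbols in \cite[\S2.4]{M2}. Claim~\ref{rigid} is a form of the classical
principle that lengths and angles determine a polytope; compare \cite{Sto}. The
angle sums and vertex figures are in the spirit of Coxeter's treatment of
quasiregular figures \cite[\S\S2.3, 4.7]{Cox}. The simplification comes from
applying the observation of \cite{M2} to lengths and angles. One parity
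argument then does the work of McMullen's theorem as well, for polytopes and
tilings at once, and one inequality replaces the lists.

\section{Preliminary Facts}

A point has only one flag, so let $K$ be a polytope or tiling with $d\ge1$. We
extend each flag by $F_{-1}=\emptyset$ and, for a tiling, by a formal greatest
face $F_{d+1}$. The \emph{section} $F_k/F_j$ consists of the faces between
$F_j$ and $F_k$. We use the following standard facts; see \cite{Gr1,ARP}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For each flag $\Phi$ and $0\le i\le r-1$, exactly one flag
$\Phi^i$ differs from $\Phi$ in just the $i$-face. For a word $w=i_1\dots i_s$,
put $\Phi^w=(\dots(\Phi^{i_1})\dots)^{i_s}$. Every flag is $\Phi^w$ for
some~$w$.
\item\label{F2} If $r\ge3$, each section $F_{i+2}/F_{i-1}$ is a $p$-gon with
$3\le p<\infty$. We go once around it by changing the $i$-face and the
$(i+1)$-face alternately, $p$ times each.
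\item\label{F3} Unless $K$ is a plane tiling, each section $F_{l+2}/F_{l-2}$ is
a decomposition of the $2$-sphere into polygons.
\item\label{F4} If $r\ge3$, the dihedral angles of the facets around an
$(r-3)$-face add up to less than $2\pi$ in a polytope, and to exactly $2\pi$ in
a tiling.
\end{enumerate}
Sections of polytopes are again polytopes. A section $F_{d+1}/F_j$ of a tiling
is seen on a small sphere about a relative interior point of $F_j$, in the
subspace orthogonal to $F_j$.

For a flag $\Phi$, let $\delta_0$ be the length of $F_1$. For $1\le k\le d-1$,
let $\delta_k$ be the interior dihedral angle of $F_{k+1}$ at $F_{k-1}$; in
particular, $\delta_1$ is the angle of the polygon $F_2$ at the vertex $F_0$.
We call
\[
\delta(\Phi)=(\delta_0,\dots,\delta_{d-1})
\]
the \emph{shape} of $\Phi$. Symmetries preserve shapes, and
\emph{$\delta_k$ depends only on $F_{k-1}$ and $F_{k+1}$}.

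\begin{clm}\label{rigid}
Let $\Phi$ and $\Psi$ be flags of two polytopes, or of two tilings, $K$ and $L$
in $\E^d$. If $\delta(\Phi^w)=\delta(\Psi^w)$ for every word $w$, then some
isometry takes $K$ to $L$ and $\Phi$ to $\Psi$.
\end{clm}

\begin{proof}
Give each flag the orthonormal frame $(v;e_1,\dots,e_d)$, where $v$ is the
vertex $F_0$ and $e_k$ is the inner unit normal of $F_{k-1}$ within $F_k$.
Changing the $i$-face alters the frame only as follows:
\[
\begin{array}{ll}
i=0: & v\mapsto v+\delta_0e_1,\quad e_1\mapsto-e_1;\\[2pt]
0<i<d: & e_i\mapsto e_i\cos\delta_i+e_{i+1}\sin\delta_i,\quad
         e_{i+1}\mapsto e_i\sin\delta_i-e_{i+1}\cos\delta_i;\\[2pt]
i=d\text{ (tilings)}: & e_d\mapsto-e_d.
\end{array}
\]
The middle line is the reflection that exchanges the two sides of the
angle~$\delta_i$.

Let $g$ be the isometry taking the frame of $\Phi$ to that of $\Psi$. By
induction on $w$, it takes the frame of $\Phi^w$ to that of $\Psi^w$. By
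\ref{F1} applied to a face, the $j$-face of $\Phi^w$ is the convex hull of the
vertices $v$ of the flags $\Phi^{wu}$, where $u$ runs over the words in
$0,\dots,j-1$. The same holds for $\Psi^w$. So $g(\Phi^w)=\Psi^w$ for all $w$,
and $g(K)=L$.
\end{proof}

\begin{crl}\label{regular}
$K$ is regular if and only if all its flags have the same shape.
\end{crl}

Say that $K$ has \emph{type} $J\subseteq\{0,\dots,r-1\}$ if its flags have
exactly two shapes and, for every flag $\Phi$, we have
$\delta(\Phi^i)\ne\delta(\Phi)$ precisely when $i\in J$. By \ref{F1}, $J$ is
nonempty. (In the notation of \cite{Hub}, this is class $2_I$ with $I$ the
complement of $J$.)

\begin{clm}\label{type}
$K$ is two-orbit if and only if it has a type, and then the two orbits
correspond to the two shapes. Two polytopes, or two tilings, with the same type
and the same two shapes are congruent.
\end{clm}

\begin{proof}
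Suppose $K$ is two-orbit. By Corollary~\ref{regular}, the two orbits have
different shapes. The involution $\Phi\mapsto\Phi^i$ commutes with symmetries,
so it either preserves both orbits or exchanges them. Hence $K$ has a type.

Conversely, suppose $K$ has type $J$. Then $\delta(\Phi^w)$ is found from
$\delta(\Phi)$ by switching to the other shape at each letter of $w$ that lies
in $J$. So Claim~\ref{rigid} applies to any two flags of equal shape, either
both in $K$, or one in $K$ and one in a second figure with the same type and
shapes.
\end{proof}

From now on $K$ has type $J$. If $j\in J$ and $i\ne j$, then every $i$-face
lies in flags $\Phi$ and $\Phi^j$ from both orbits, so $G(K)$ is transitive on
$i$-faces.

\begin{clm}\label{local}
If $\delta_k$ is not constant, then $J\subseteq\{k-1,k+1\}$.
\end{clm}

\begin{proof}
The two shapes differ in the entry $\delta_k$. So for $j\in J$, changing the
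$j$-face changes $\delta_k$, which depends only on $F_{k-1}$ and $F_{k+1}$.
\end{proof}

\begin{clm}\label{euler}
If $K$ is not a plane tiling, then $J=\{0\}$ or $J=\{r-1\}$.
\end{clm}

\begin{proof}
Some $\delta_k$ is not constant. So if the claim fails, then $J=\{l\}$ or
$J=\{l-1,l+1\}$ with $1\le l\le r-2$. In both cases, exactly one of $i$ and
$i+1$ lies in $J$, for $i=l-1$ and for $i=l$. A circuit of a $p$-gon
$F_{i+2}/F_{i-1}$ then switches shape $p$ times and returns to its first flag.
So $p$ is even, and $p\ge4$.

These polygons are the faces and the vertex figures of the section
$F_{l+2}/F_{l-2}$. Its numbers of vertices, edges and faces therefore satisfy
$f_0\le f_1/2$ and $f_2\le f_1/2$. By \ref{F3}, this contradicts Euler's
formula $f_0-f_1+f_2=2$.
\end{proof}

\begin{clm}\label{facets}
Suppose $r\ge3$ and $J=\{r-1\}$. Then $\delta_{r-2}$ takes two values
$\alpha<\beta$, and every other $\delta_k$ is constant. Each facet is regular,
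with dihedral angle $\alpha$ or $\beta$, and the two kinds alternate around
each $(r-3)$-face. If $2m$ facets surround such a face, then $m\ge2$ and
\[
m(\alpha+\beta)<2\pi\ \text{ for a polytope},\qquad
m(\alpha+\beta)=2\pi\ \text{ for a tiling}.
\]
\end{clm}

\begin{proof}
By Claim~\ref{local}, only $\delta_{r-2}$ can vary. The flags of one facet are
joined by words avoiding $r-1$, so they have one shape, and the facet is
regular by Corollary~\ref{regular}. Passing to a neighboring facet switches the
shape. The rest follows from \ref{F2} and \ref{F4}.
\end{proof}

\begin{clm}\label{dual}
A $d$-polytope $P$ of type $\{0\}$, with $d\ge2$, is the polar of a polytope of
type $\{d-1\}$ about the circumcenter of the latter.
\end{clm}

\begin{proof}
Put the origin at the centroid of $P$, and let $P^*$ be the polar of $P$. The
group $G(P)$ fixes the origin and is transitive on the facets of $P$, hence on
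the vertices of $P^*$. So the origin is the circumcenter of $P^*$, and $G(P^*)$
fixes it too. Thus $G(P^*)=G(P)$. Polarity reverses flags, so $P^*$ has type
$\{d-1\}$, and $P=(P^*)^*$.
\end{proof}

\section{Two Dimensions}

A segment is regular, so the first case is that of polygons. By
Claim~\ref{euler}, a two-orbit polygon has type $\{1\}$ or $\{0\}$. Apply
Claim~\ref{local}. In type $\{1\}$, the angle $\delta_1$ is constant and the
sides alternate between two lengths. In type $\{0\}$, the length $\delta_0$ is
constant and the angles alternate between two values. Conversely, such polygons
have these types, so they are two-orbit by Claim~\ref{type}.

For existence, let $n\ge2$ and mark $2n$ points on a circle so that the arcs
between them alternate between two different lengths. The inscribed polygon is
of the first kind, and the tangents at these points bound a polygon of the
second kind.

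\section{Three Dimensions}\label{sec:three}

Let $P$ be a $3$-polytope of type $\{2\}$. By Claim~\ref{facets}, its facets
are regular $p$-gons and $q$-gons with $3\le p<q$, and
\[
\alpha+\beta=2\pi\Bigl(1-\frac1p-\frac1q\Bigr)>\frac{2\pi}3 .
\]
So $m=2$ and $1/p+1/q>1/2$. Hence $(p,q)$ is $(3,4)$ or $(3,5)$.

It remains to find the constant $\delta_2$. Since $P$ is vertex-transitive, its
vertices lie on a sphere. The four neighbors of a vertex $v$ are also at
distance $\delta_0$ from $v$, so they lie on a circle. They form a convex
quadrilateral with sides alternately $2\delta_0\sin(\alpha/2)$ and
$2\delta_0\sin(\beta/2)$, which is therefore a rectangle. The pyramid with this
base, apex $v$ and lateral edges $\delta_0$ is determined up to congruence, and
$\delta_2$ is its dihedral angle at a lateral edge. By Claim~\ref{type}, each
pair $(p,q)$ gives at most one $P$ up to similarity.

Both pairs occur. The cuboctahedron and the icosidodecahedron are the convex
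hulls of the edge midpoints of the cube and of the regular dodecahedron. They
are edge-transitive, their facets are regular, and each edge separates a
triangle from a square or a pentagon, respectively. So they have type $\{2\}$.

Their polars about their centers are the rhombic dodecahedron and the rhombic
triacontahedron. All four solids are centrally symmetric, so polarity preserves
their symmetry groups, and the two polars have type $\{0\}$. By
Claims~\ref{euler} and~\ref{dual}, there are no other two-orbit $3$-polytopes.

\section{Higher dimensions}

One inequality settles the remaining dimensions. We state it for tilings as
well.

\begin{clm}\label{ineq}
Suppose $r\ge4$ and $J=\{r-1\}$. Then $\alpha+\beta\ge\pi$. Equality requires
that $r=4$ and that the facets be regular tetrahedra and octahedra.
\end{clm}

\begin{proof}
Consider any regular polytope of dimension at least $3$, with dihedral angle
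$\gamma$, whose facets have dihedral angle $\theta$. Cut it with a small
$2$-sphere about a relative interior point of a face of codimension $3$, in the
subspace orthogonal to that face. The result is a regular spherical $p$-gon,
$p\ge3$, with sides $\theta$ and angles $\gamma$. Its center, a vertex, and the
midpoint of a side at that vertex form a right triangle. The other angles are
$\pi/p$ and $\gamma/2$, and the side opposite $\pi/p$ is $\theta/2$. Napier's
rule $\cos A=\cos a\sin B$ gives
\begin{equation}\label{napier}
\cos(\pi/p)=\cos(\theta/2)\sin(\gamma/2).
\end{equation}
In particular $\sin(\gamma/2)>1/2$, that is, $\gamma>\pi/3$. Including
polygons, we see that every regular polytope of dimension at least $2$ has
dihedral angle at least $\pi/3$, with equality only for the triangle.

Now apply \eqref{napier} to the two kinds of facets of $K$, with
$\gamma=\alpha$ and $\gamma=\beta$, obtaining integers $p$ and $q$. Both have
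the same $\theta=\delta_{r-3}$, so $\alpha<\beta$ gives $3\le p<q$. Also
$\theta\ge\pi/3$, because $\theta$ is the dihedral angle of a regular
$(r-2)$-face. Therefore
\[
\sin^2\frac\alpha2+\sin^2\frac\beta2
=\frac{\cos^2(\pi/p)+\cos^2(\pi/q)}{\cos^2(\theta/2)}
\ge\frac{\frac14+\frac12}{\frac34}=1 .
\]
Thus $\sin(\alpha/2)\ge\cos(\beta/2)$, which means $\alpha+\beta\ge\pi$.

Equality forces $p=3$, $q=4$ and $\theta=\pi/3$. Then the $(r-2)$-faces are
triangles, so $r=4$, and the facets are regular solids with three or four
triangles at each vertex.
\end{proof}

If a two-orbit $d$-polytope existed with $d\ge4$, Claims~\ref{euler}
and~\ref{dual} would give one of type $\{d-1\}$. It would have
$\alpha+\beta<\pi$ by Claim~\ref{facets}, contradicting Claim~\ref{ineq}. This
completes the proof of Theorem~\ref{thm:topes}.

\section{Tilings}

By Claim~\ref{type}, it is enough to find the possible types and shapes, and to
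exhibit one tiling for each.

\subsection{Apeirogons}
When $d=1$, the shape is the edge length $\delta_0$, and $J=\{1\}$ by
Claim~\ref{local}. The tilings of this type are exactly those in which two
different lengths alternate.

\subsection{Plane tilings}
By Claim~\ref{local}, the type is $\{1\}$, $\{0,2\}$, $\{2\}$ or $\{0\}$. Let
$\alpha$ and $\beta$ be the values of the angle $\delta_1$ in the two shapes.

\subsubsection{Types $\{1\}$ and $\{0,2\}$}
As in the proof of Claim~\ref{euler}, each tile has an even number of sides and
each vertex has even valence, both at least $4$. The angles $\alpha$ and
$\beta$ alternate around each tile and around each vertex. Their mean is at
least $\pi/2$ because of the tile, and at most $\pi/2$ because of the vertex.
So $\alpha+\beta=\pi$.

In type $\{1\}$, the angle $\delta_1$ is constant, so the shapes are
$(a,\pi/2)$ and $(b,\pi/2)$ with $a\ne b$. The tiling by translates of an
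$a\times b$ rectangle has this type and these shapes.

In type $\{0,2\}$, the length $\delta_0$ is constant, so the shapes are
$(a,\alpha)$ and $(a,\pi-\alpha)$ with $\alpha\ne\pi/2$. The tiling by
translates of a rhombus with side $a$ and angle $\alpha$ has this type and
these shapes.

\subsubsection{Type $\{2\}$}
By Claim~\ref{facets}, the tiles are regular $p$-gons and $q$-gons with
$3\le p<q$, and $m(\alpha+\beta)=2\pi$. This equation reads
\begin{equation}\label{plane}
\frac1p+\frac1q+\frac1m=1,\qquad 3\le p<q,\quad m\ge2 .
\end{equation}
If $m\ge3$, the left side is less than $1$. So $m=2$ and $(p,q)=(3,6)$, which
fixes the shapes up to scale. They are realized, with type $\{2\}$, by the
trihexagonal tiling, in which every edge separates a regular triangle from a
regular hexagon.

\subsubsection{Type $\{0\}$}
The length $\delta_0$ is constant. All angles at any one vertex are equal, so
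we may write $\alpha=2\pi/p$ and $\beta=2\pi/q$ with $3\le p<q$. These angles
alternate around a tile, say a $2m$-gon. Its exterior angles add up to
$m(2\pi-\alpha-\beta)=2\pi$, which is \eqref{plane} again. So $\alpha=2\pi/3$
and $\beta=\pi/3$. These shapes are realized, with type $\{0\}$, by the
rhombille tiling, obtained by cutting each tile of the regular hexagonal tiling
into three congruent rhombi.

\subsection{Tilings of three-space and higher dimensions}
Let $d\ge3$. By Claim~\ref{euler}, the type is $\{d\}$ or $\{0\}$.

In type $\{d\}$, Claim~\ref{facets} gives $\alpha+\beta\le\pi$, so equality
holds in Claim~\ref{ineq}. Hence $d=3$, and the shapes are those of a regular
tetrahedron and a regular octahedron with equal edges. They are realized, with
type $\{3\}$, by the tetrahedral-octahedral honeycomb. This is the Delaunay
tiling of the face-centered cubic lattice, and each of its triangles separates
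a tetrahedron from an octahedron.

In type $\{0\}$, the flags of any one tile show both shapes, so the tile is
itself a polytope of type $\{0\}$. By Theorem~\ref{thm:topes} and
Section~\ref{sec:three}, we have $d=3$, and the tile is a rhombic dodecahedron
or a rhombic triacontahedron. The dihedral angle $\delta_2$ is constant by
Claim~\ref{local}, and at least three tiles surround an edge, so
$\delta_2\le2\pi/3$. This excludes the triacontahedron: an edge of the
icosidodecahedron subtends $\pi/5$ at the center, so its polar has dihedral
angle $4\pi/5$.

The shapes are therefore those of the rhombic dodecahedron. They are realized
by the rhombic dodecahedral honeycomb, the Voronoi tiling of the same lattice.
This honeycomb has type $\{0\}$, because its tiles do, and because changing the
$3$-face leaves unchanged the entry $\delta_1$ that distinguishes the shapes.
This completes the proof of Theorem~\ref{thm:tilings}.

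\section{Conclusion}

The further statements in \cite{M1} about combinatorial symmetry can be read
off from the lists. Each of the eight examples that is unique up to similarity
has two non-isomorphic kinds of facets, or vertices of two valences. So its
combinatorial automorphism group also has exactly two flag orbits. Every other
example is isomorphic to a regular polygon, the regular apeirogon or the square
tiling.

Our argument depends on lengths and angles, so it does not replace the
classification of combinatorially two-orbit polytopes in \cite{M2}. On the
other hand, Claim~\ref{rigid} assumes nothing about the number of orbits, and
it may be of use for polytopes with three or more.

\end{document}
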